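# Optimal entropy decay and hypercontractivity for underdamped Langevin dynamics beyond convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu proved that underdamped Langevin dynamics converges in relative entropy at rate $\sqrt\rho$ when the potential is convex and the Gibbs measure satisfies a logarithmic Sobolev inequality (LSI) with constant $\rho$. Later extensions allow a Hessian lower bound $-K$, but only for $K<\rho$. We remove this restriction and also allow an arbitrary $L$-Lipschitz perturbation, with no smoothness or growth assumption. For every friction $\gamma$ and time $t$, the entropy contracts by the factor $e^{-c\Lambda(t)}$, where $c$ is universal and
$$\Lambda(t)=\frac{\rho\gamma t}{\rho+K+L^2+\gamma^2+t^{-2}}.$$
The semigroup is hypercontractive with the same exponent. A matching lower bound shows that the joint dependence on $(\rho,K,\gamma,t)$ is optimal. We also prove that, for these potentials, the LSI is necessary.

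## 1. Introduction

Let $\pi=e^{-U}dx$ be a probability measure on $\mathbb R^d$ and let $\mu=\pi\otimes\mathcal N(0,I)$. Consider
$$dX_t=V_t\,dt,\qquad dV_t=-\nabla U(X_t)\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dB_t. \tag{1}$$
Write $\mu_t$ for the law of $Z_t=(X_t,V_t)$, and $P_t$ for the semigroup acting on densities relative to $\mu$. With $H(\cdot|\cdot)$ the relative entropy, put
$$\alpha(t)=\sup_{0<H(\mu_0|\mu)<\infty}\frac{H(\mu_t|\mu)}{H(\mu_0|\mu)}.$$
We say that LSI($\rho$) holds if $\operatorname{Ent}_\pi(f^2)\le\frac2\rho\int|\nabla f|^2d\pi$ for all $f\in H^1(\pi)$.

### Known results

Villani [V1, Theorem 39] proved exponential entropy decay under an LSI when $\nabla^2U$ is bounded. Cattiaux, Guillin, Monmarché and Zhang [CGMZ] allowed some unbounded Hessians under a weighted LSI. The sharp theory is recent.

* Lu [Lu] treated smooth convex $U$ with polynomial growth conditions and LSI($\rho$). For $\gamma=\Gamma\sqrt\rho$ he obtained the rate $\frac{\theta}{2(1+\theta)}\sqrt\rho$, where $\theta=\min\{\Gamma/12,1/(4\Gamma)\}$.
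* Li and Lu [LL1] proved hypercontractivity and Rényi decay for smooth convex $U$ with an LSI and $|\nabla^2U|\lesssim1+|\nabla U|$.
* Monmarché [Mo] treated displacement-convex mean-field energies. Monmarché and Wang [MW] treated randomized Hamiltonian Monte Carlo when $\nabla^2U\ge-K$ and $K<\rho$. They remark that they expect an LSI to be necessary for entropy decay.
* The strongest extension of Lu's theorem for (1) that I know is due to Li and Lu [LL2]. Suppose $U$ is smooth, $\nabla^2U\ge-K$, and $\pi$ satisfies Talagrand's inequality with a constant $\rho_T>K$. Then
$$\alpha(t)\le\exp\big[-c\,(1-K/\rho_T)^2\min\{\rho_T\gamma t^3,\ \gamma t,\ \rho_Tt/\gamma\}\big]. \tag{2}$$

The condition $K<\rho_T$ excludes metastable potentials, such as a double well with a high barrier. In $L^2$, arbitrary $K$ is allowed [CLW, FLL]. Under an LSI and a Hessian lower bound, Lu and Luo obtained decay of the Rényi divergence of order two, at a rate that depends on the initial divergence (see the account in [AV, §2.1]).

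### New results

Our only structural assumption is the following.

**(A)** $U=U_0+U_1$, where $U_0+\frac K2|x|^2$ is a finite convex function and $U_1$ is $L$-Lipschitz. The constants $K,L\ge0$ are arbitrary.

The Hessian of such a potential may be unbounded on both sides. For example, (A) holds whenever $\nabla U$ is uniformly continuous. The meaning of (1) for nonsmooth $U$ is recalled in Section 2. Set
$$\Lambda(t)=\frac{\rho\gamma t}{\rho+K+L^2+\gamma^2+t^{-2}}.$$
In the theorems, $c$ and $C$ are positive universal constants.

**Theorem 1.** *Assume (A) and LSI($\rho$). The following hold for all $\gamma,t>0$.*

(a) $\alpha(t)\le e^{-c\Lambda(t)}$.

(b) *If $p>1$ and $q-1=e^{c\Lambda(t)}(p-1)$, then $\|P_t\|_{L^p(\mu)\to L^q(\mu)}\le1$. The Rényi divergences of every order $q>1$ satisfy $R_q(\mu_t|\mu)\le q\,e^{-c\Lambda(t)}R_q(\mu_0|\mu)$.*

(c) *With $\sigma_0=\max\{4K,10^4L^2\}$,*
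$$\alpha(t)\le e^{1-\lambda t},\qquad \lambda=\frac{\rho\gamma}{8(\rho+\sigma_0)+2\gamma^2}.$$

**Theorem 2 (optimality).**

(a) *For all $\rho,\gamma>0$ and $K\ge0$ there is a $C^{1,1}$ potential, in some dimension, satisfying LSI($\rho$) and $-K\le\nabla^2U\le\max\{K,\rho\}$, such that $\alpha(t)\ge e^{-C\Lambda(t)}$ for all $t>0$. Here $L=0$.*

(b) *Let $t_{1/2}=\inf\{t:\alpha(t)\le\frac12\}$. Taking the supremum over all dimensions and all $U$ satisfying (A) and LSI($\rho$),*
$$c\,\frac{\sqrt{\rho+K+L^2}}{\rho}\le\inf_{\gamma>0}\,\sup_U\,t_{1/2}\le C\,\frac{\sqrt{\rho+K+L^2}}{\rho}.$$

**Theorem 3 (necessity of the LSI).** *Under (A), the following are equivalent:*

1. *$\pi$ satisfies an LSI;*
2. *$\alpha(t)<1$ for some $\gamma,t>0$;*
3. *$\|P_t\|_{L^p\to L^q}\le1$ for some $\gamma,t>0$ and some $1<p<q<\infty$.*

Theorem 1(a) contains (2), up to the universal constant. Indeed, by the HWI inequality the hypotheses of (2) imply LSI($\rho$) with $\rho=\frac14(1-K/\rho_T)^2\rho_T$; see [LL2, §1]. For $K=L=0$, the rate in Theorem 1(c) is at least $12/7$ times Lu's rate for every friction, with a larger prefactor. This follows from $8/\Gamma+2\Gamma\le\frac7{12}\cdot\frac2\theta$. I do not claim that the numerical constants are optimal, or that the dependence on $L$ is optimal when $\gamma\ll L$.

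### Method

Lu differentiates twice in time the squared Wasserstein distance from the position marginal to $\pi$. Li and Lu [LL2] allow any fixed comparison measure. Negative curvature produces an error $\frac K2W_2^2$, which Talagrand's inequality absorbs only when $K<\rho_T$.

We compare the marginal with a moving target: its own proximal step in the sense of Jordan, Kinderlehrer and Otto [JKO]. For a short step, the entropy gained dominates the curvature error, and the LSI shows that this gain is a fixed fraction of the entropy. This is a nonlinear counterpart of the resolvent in the $L^2$ correctors of [DMS, FLL].

The other new ingredients are Lemma 6, which handles the Lipschitz part, and the example in Section 6. The acceleration and covariance computations adapt those of [Lu]. The path-space argument combines Föllmer's time reversal [F] with entropy duality [CC], and is a probabilistic version of the forward–backward interpolation of [LL1].

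## 2. Path measures

For a law $\chi$ on phase space, write $H(\chi|\mu)=H_x(\chi)+H_v(\chi)$. Here $H_x$ is the entropy of the position marginal $\nu$ relative to $\pi$, and $H_v$ is the mean entropy of the conditional velocity law relative to $\mathcal N(0,I)$.

Let $m(x)$ and $\Sigma(x)$ be the conditional mean and covariance of the velocity, and put $\mathcal D(\Sigma)=\operatorname{tr}\Sigma-d-\log\det\Sigma\ge0$. Gaussians maximize differential entropy at fixed covariance, so
$$\int\big(|m|^2+\mathcal D(\Sigma)\big)\,d\nu\le2H_v(\chi). \tag{3}$$

**The process.** Under (A), $\nabla U$ has a locally bounded Borel version. Girsanov's theorem, relative to the equation with $U=0$, gives a weak solution of (1) up to explosion. It is unique in law and Markov.

Fix $\tau>0$, and let $\mathbf P$ be its law on $[0,\tau]$ when started from $\mu$. Then $\mathbf P$ is nonexplosive, stationary, and invariant under the reversal
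$$(X_t,V_t)\mapsto(\hat X_t,\hat V_t)=(X_{\tau-t},-V_{\tau-t}).$$
This is classical when $U$ is smooth and quadratic outside a compact set. In general, choose such potentials $U^{(n)}$ with $e^{-U^{(n)}}\to e^{-U}$ in $L^1$, and with $\nabla U^{(n)}\to\nabla U$ almost everywhere and locally boundedly. The Girsanov densities, stopped when $X$ leaves a fixed ball, converge in $L^1$. By stationarity, $\sup_t|X_t|\le|X_0|+\int_0^\tau|V_t|dt$ is tight uniformly in $n$. So there is no explosion, the path laws converge in total variation, and both invariances pass to the limit.

Let $\mathbf Q$ be a path law with $\mathcal E:=H(\mathbf Q|\mathbf P)<\infty$ and marginals $\mathbf Q_t$. Put
$$a=\mathcal E-H(\mathbf Q_0|\mu),\qquad\hat a=\mathcal E-H(\mathbf Q_\tau|\mu).$$
By Girsanov's theorem under finite entropy [Le], under $\mathbf Q$ we have
$$dV_t=\big(-\nabla U(X_t)-\gamma V_t+\sqrt{2\gamma}\,u_t\big)dt+\sqrt{2\gamma}\,dB_t,\qquad \mathbb E\int_0^\tau|u_t|^2dt\le2a, \tag{4}$$
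for an adapted process $u$ and a Brownian motion $B$. The reversed process satisfies the same statement, with a control $\hat u$ and with $\hat a$ in place of $a$.

Call $\mathbf Q$ *bounded* if $d\mathbf Q/d\mathbf P$ is bounded and $\sup_t|Z_t|\le R$ holds $\mathbf Q$-a.s. for some $R$. Any $\mathbf Q$ of finite entropy is approximated by the bounded laws
$$\mathbf Q^n\propto\min\{d\mathbf Q/d\mathbf P,n\}\,\mathbf 1_{\{\sup_t|Z_t|\le n\}}\,\mathbf P.$$
By dominated convergence and lower semicontinuity,
$$H(\mathbf Q^n|\mathbf P)\to H(\mathbf Q|\mathbf P),\qquad \liminf_nH(\mathbf Q_t^n|\mu)\ge H(\mathbf Q_t|\mu). \tag{5}$$

**Lemma 4.** *If $\mathbf Q$ is bounded, then*
$$\int_0^\tau H_v(\mathbf Q_t)\,dt\le\frac{(\sqrt a+\sqrt{\hat a})^2}{2\gamma},\qquad H(\mathbf Q_t|\mu)\ge\mathcal E-a-\hat a\quad(0\le t\le\tau).$$

*Proof.* Let $\phi\in C_c^\infty((0,\tau)\times\mathbb R^{2d};\mathbb R^d)$. For a partition $(t_i)$, put $\phi_i=\phi(t_i,Z_{t_i})$. As the mesh tends to zero, (4) and its reversed version give
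$$\mathbb E\sum_i\phi_i\cdot(V_{t_{i+1}}-V_{t_i})\to\mathbb E\int\phi\cdot(-\nabla U-\gamma V_t+\sqrt{2\gamma}\,u_t)\,dt,$$
$$\mathbb E\sum_i\phi_{i+1}\cdot(V_{t_{i+1}}-V_{t_i})\to\mathbb E\int\phi\cdot(-\nabla U+\gamma V_t+\sqrt{2\gamma}\,\hat u_{\tau-t})\,dt.$$
The second sum minus the first converges in expectation to the covariation $2\gamma\,\mathbb E\int\operatorname{div}_v\phi\,dt$. Hence
$$\Big|\mathbb E\int(\operatorname{div}_v\phi-V_t\cdot\phi)\,dt\Big|\le\frac{\sqrt a+\sqrt{\hat a}}{\sqrt\gamma}\,\|\phi\|_{L^2(dt\,d\mathbf Q_t)}.$$
By the Riesz representation theorem, $g_t=d\mathbf Q_t/d\mu$ has a weak velocity gradient with
$$\iint\frac{|\nabla_vg_t|^2}{g_t}\,d\mu\,dt\le\frac{(\sqrt a+\sqrt{\hat a})^2}{\gamma}.$$
The Gaussian LSI in $v$ gives the first claim.

Under $\mathbf P$, the variables $Z_0$ and $Z_\tau$ are independent given $Z_t$. Relative entropy with respect to a product measure is superadditive. The chain rule therefore gives
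$$\mathcal E+H(\mathbf Q_t|\mu)\ge H(\mathbf Q_{0,t}|\mathbf P_{0,t})+H(\mathbf Q_{t,\tau}|\mathbf P_{t,\tau})\ge H(\mathbf Q_0|\mu)+H(\mathbf Q_\tau|\mu),$$
where double subscripts denote two-time marginals. This is the second claim. ∎

## 3. Static estimates

For measures on $\mathbb R^d$ write $H(\nu)=H(\nu|\pi)$. We identify absolutely continuous measures with their Lebesgue densities.

**Transport facts.** Let $\nu,\eta$ have finite second moments and finite $H$. The negative parts of $U$ and $\log\eta$ are $\eta$-integrable, because of the second moment and the bound $U\ge-C(1+|x|^2)$. Since $H(\eta)<\infty$, both functions belong to $L^1(\eta)$. The same holds for $\nu$.

We use the following results of Brenier and McCann; see [Mc] and [V2, Chapters 2, 4, 5].

* The optimal map from $\nu$ to $\eta$ is $T=\nabla\varphi$, with $\varphi$ convex and lower semicontinuous.
* Its Alexandrov derivative $G$ is positive definite and satisfies $\nu=\eta(T)\det G$, $\nu$-a.e.
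* The laws $\nu_s=((1-s)\mathrm{id}+sT)_\#\nu$ are absolutely continuous, and $\int\nu_s\log\nu_s$ is convex in $s\in[0,1]$.

Put $\xi=x-T(x)$ and $W=W_2(\nu,\eta)=\|\xi\|_{L^2(\nu)}$. The second fact gives
$$H(\eta)-H(\nu)=\int\big[U(T)-U-\log\det G\big]\,d\nu. \tag{6}$$

From here through Section 5, assume LSI($\rho$). By Herbst's argument $\pi$ has sub-Gaussian tails, so finite entropy implies a finite second moment. For $\sigma>0$ and $H(\nu)<\infty$, define
$$E_\sigma(\nu)=\min_\eta\Big\{H(\eta)+\frac\sigma2W_2^2(\nu,\eta)\Big\}.$$
The minimum is attained, since $H$ has weakly compact sublevel sets and $W_2$ is lower semicontinuous. Let $\eta$ be a minimizer, and put
$$\Delta=H(\nu)-H(\eta).$$

**Lemma 5.** *We have*
$$\frac\sigma2W^2\le\Delta,\qquad H(\nu)\le\frac{\rho+\sigma}{\rho}\Delta,\qquad E_\sigma(\nu)\le\frac{\sigma}{\rho+\sigma}H(\nu). \tag{7}$$
*Moreover, every $\zeta$ of finite entropy satisfies*
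$$H(\zeta|\eta)\le H(\zeta)+\frac\sigma2W_2^2(\nu,\zeta)-E_\sigma(\nu). \tag{8}$$

*Proof.* The first inequality follows by using $\nu$ as a competitor.

For the second we use the standard slope estimate. Let $\phi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, and use the competitor $(\mathrm{id}+r\phi)_\#\eta$. Its distance to $\nu$ is at most $W+|r|\,\|\phi\|_{L^2(\eta)}$. Its entropy is differentiable at $r=0$, because $U$ is locally Lipschitz and $\eta$ is absolutely continuous. Minimality gives
$$\Big|\int(\nabla U\cdot\phi-\operatorname{div}\phi)\,d\eta\Big|\le\sigma W\|\phi\|_{L^2(\eta)}.$$
So the Fisher information of $\eta$ relative to $\pi$ is at most $\sigma^2W^2$. By the LSI, $2\rho H(\eta)\le\sigma^2W^2\le2\sigma\Delta$, which gives the second inequality.

The function $\sigma\mapsto E_\sigma(\nu)$ is concave, with derivative $W^2/2$ almost everywhere. The bound on $H(\eta)$ gives $E_\sigma\le(\sigma^2/\rho+\sigma)\,\partial_\sigma E_\sigma$. Thus $(1+\rho/\sigma)E_\sigma$ is nondecreasing in $\sigma$. Since $E_\sigma\le H(\nu)$, letting $\sigma\to\infty$ proves the third inequality.

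Finally, let $\eta_r=(1-r)\eta+r\zeta$. Then
$$H(\eta_r)=(1-r)H(\eta)+rH(\zeta)-(1-r)H(\eta|\eta_r)-rH(\zeta|\eta_r).$$
The function $W_2^2(\nu,\cdot)$ is convex under mixtures. Minimality therefore gives (8) with $H(\zeta|\eta_r)$ on the left. Let $r\downarrow0$ and use lower semicontinuity. ∎

Put $N=(G-I)(G+I)^{-1}$ and $n^2=\int\|N\|^2d\nu$, where $\|\cdot\|$ is the operator norm.

The obvious bound on the linearization error of $U_1$ is $2LW$. This is of first order in $W$, so it is useless near equilibrium. The next lemma gives a second-order bound.

**Lemma 6.** *If $\sigma\ge\max\{K,10^4L^2\}$, then*
$$\Big|\int\big[U_1(T)-U_1+\nabla U_1\cdot\xi\big]\,d\nu\Big|\le\frac\Delta4+\frac{n^2}{2}.$$

*Proof.* Let $x_0$ have law $\nu$, and put $e=T(x_0)-x_0$ and $x_s=x_0+se$. Then $x_s$ has law $\nu_s$. For $s\in[0,1]$ define
$$\beta(s)=\mathbb E[\nabla U_1(x_s)\cdot e],\qquad\omega=\sup_s|\beta(s)-\beta(\tfrac12)|,\qquad h=\sup_s\|\sqrt{\nu_s}-\sqrt{\nu_{1/2}}\|_{L^2(dx)}.$$
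Every $\nu_s$ is absolutely continuous. By Fubini's theorem, the chain rule for a Lipschitz function therefore holds along almost every segment $s\mapsto x_s$. In particular $\frac d{ds}\mathbb EU_1(x_s)=\beta(s)$ for almost every $s$.

The quantity to be bounded is $|\int_0^1(\beta(s)-\beta(0))\,ds|$, which is at most $2\omega$. Note that $\omega\le2LW<\infty$.

*Step 1: bounding $\omega$ in terms of $h$.* By Minty's theorem, each $y\in\mathbb R^d$ is uniquely of the form $(x+z)/2$ with $z\in\partial\varphi(x)$. Set $w(y)=z-x$. Monotonicity of $\partial\varphi$ shows that $w$ is 2-Lipschitz.

We have $w(x_{1/2})=e$. Differentiating this identity gives $\nabla w(x_{1/2})=2N(x_0)$ almost surely. The triangle inequality in $L^2$ now gives, for every $s$,
$$\|\nabla w\|_{L^2(\nu_s)}\le2n+2h,\qquad\|w\|_{L^2(\nu_s)}\le W+2|s-\tfrac12|W\le2W.$$
Write
$$\beta(s)-\beta(\tfrac12)=\mathbb E\big[\nabla U_1(x_s)\cdot(w(x_{1/2})-w(x_s))\big]+\int\nabla U_1\cdot w\,(\nu_s-\nu_{1/2})\,dx.$$
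The first term has absolute value at most
$$L\,\Big|\int_{1/2}^s\mathbb E\big[\|\nabla w(x_r)\|\,|e|\big]\,dr\Big|\le LW(n+h).$$
In the second term, factor $\nu_s-\nu_{1/2}$ as a difference of squares. Cauchy–Schwarz bounds it by $Lh(2W+W)$. Hence
$$\omega\le LW(n+4h).$$

*Step 2: bounding $h$ in terms of $\omega$.* The function $s\mapsto\mathbb EU_1(x_s)$ exceeds its chord by
$$(1-s)\int_0^s\beta-s\int_s^1\beta\le2s(1-s)\omega\le\frac\omega2.$$
Together with displacement convexity and the semiconvexity of $U_0$, this gives
$$H(\nu_s)\le(1-s)H(\nu)+sH(\eta)+\frac K2s(1-s)W^2+\frac\omega2.$$
Apply (8) with $\zeta=\nu_s$, using $W_2(\nu,\nu_s)=sW$ and $\sigma\ge K$. We obtain $H(\nu_s|\eta)\le\Delta+\omega/2$. Since $\|\sqrt\zeta-\sqrt\eta\|_2^2\le H(\zeta|\eta)$, it follows that
$$h\le2\sqrt{\Delta+\omega/2}.$$

*Step 3: conclusion.* By (7), $LW\le L\sqrt{2\Delta/\sigma}\le\sqrt\Delta/70$. Steps 1 and 2 give
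$$70\,\omega\le n\sqrt\Delta+8\sqrt{\Delta(\Delta+\omega/2)}\le\tfrac12n^2+\tfrac{17}2\Delta+2\omega.$$
Thus $2\omega\le\Delta/4+n^2/68$. ∎

We will use the elementary inequality
$$|\nabla f|^2\le2\|\nabla^2f\|_\infty\,f\qquad\text{for }0\le f\in C_c^2. \tag{9}$$

**Lemma 7.** *Let $\nu$ be a $C_c^\infty$ probability density, and let $T$ be its optimal map to any law with finite second moment. Let $\Sigma$ be a bounded, smooth, positive semidefinite matrix field on $\{\nu>0\}$, with $\operatorname{div}(\nu\Sigma)/\nu\in L^2(\nu)$. Then*
$$-\int\xi\cdot\operatorname{div}(\nu\Sigma)\,dx\le\int\operatorname{tr}\big(\Sigma(I-G)\big)\,d\nu.$$

*Proof.* The convex function $\varphi$ is finite on the open set $\{\nu>0\}$. There its distributional Hessian dominates $G\,dx$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Integration by parts proves the claim with $\chi(\nu/\delta)\Sigma$ in place of $\Sigma$. The term containing the derivative of the cutoff is bounded by a constant times $\int_{\{0<\nu<2\delta\}}|\xi||\nabla\nu|\,dx$. This tends to zero as $\delta\downarrow0$, by (9). The other terms converge by dominated and monotone convergence. ∎

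**Proposition 8.** *Let $\sigma>0$ and $\sigma\ge\sigma_0$. Let $\nu,\Sigma$ be as in Lemma 7, with $\Sigma>0$ almost everywhere, and let $T$ map $\nu$ to the minimizer $\eta$. Then*
$$-\int\xi\cdot\big[\operatorname{div}(\nu\Sigma)+\nu\nabla U\big]dx\le\frac32\int\mathcal D(\Sigma)\,d\nu-\frac\Delta2.$$

*Proof.* For a positive definite matrix $M$, the inequality $\mathcal D(\Sigma^{1/2}M\Sigma^{1/2})\ge0$ reads
$$\operatorname{tr}\big(\Sigma(I-M)\big)+\log\det M\le\mathcal D(\Sigma).$$
Put $\Xi=\operatorname{tr}(\Sigma(I-G))+\log\det G$. Taking $M=G$ gives $\Xi\le\mathcal D(\Sigma)$. Taking $M=(I+G)/2$, and using $4G(I+G)^{-2}=I-N^2$, gives
$$\Xi\le2\mathcal D(\Sigma)+\log\det(I-N^2)\le2\mathcal D(\Sigma)-\|N\|^2.$$
Averaging the two bounds and integrating,
$$\int\Xi\,d\nu\le\frac32\int\mathcal D(\Sigma)\,d\nu-\frac{n^2}2.$$

By (6), the semiconvexity of $U_0$, and Lemma 6,
$$-\int\xi\cdot\nabla U\,d\nu\le-\Delta+\int\log\det G\,d\nu+\frac K2W^2+\frac\Delta4+\frac{n^2}2.$$
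By (7) and $\sigma\ge4K$, we have $KW^2/2\le\Delta/4$. Add Lemma 7 and use the bound on $\int\Xi\,d\nu$. ∎

## 4. The differential inequality

Fix a bounded path law $\mathbf Q$, and $\sigma>0$ with $\sigma\ge\sigma_0$.

**Mollification.** Let $(\vartheta,\zeta)$ be independent of the path, with a $C_c^\infty$ density supported in the unit ball of $\mathbb R\times\mathbb R^d$. For $t\in I_\varepsilon=(\varepsilon,\tau-\varepsilon)$, let $\mu_t^\varepsilon$ be the law of
$$(X_t^\varepsilon,V_t^\varepsilon)=(X_{t+\varepsilon\vartheta}+\varepsilon\zeta,\ V_{t+\varepsilon\vartheta}).$$
Let $\nu_t$, $m_t$ and $\Sigma_t$ be its position density, conditional velocity mean and conditional velocity covariance. Put $j=\nu m$ and $M=\nu(m\otimes m+\Sigma)$.

The fields $\nu,j,M$ are space-time convolutions of compactly supported measures. So they are restrictions of functions in $C_c^\infty(\mathbb R^{1+d})$. By (4) and Itô's formula,
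$$\partial_t\nu+\operatorname{div}j=0,\qquad\partial_tj+\operatorname{div}M=\nu(-\nabla U-\gamma m+b), \tag{10}$$
where
$$b_t(x)=\mathbb E\big[\sqrt{2\gamma}\,u_{t+\varepsilon\vartheta}+\nabla U(X_t^\varepsilon)-\nabla U(X_{t+\varepsilon\vartheta})\,\big|\,X_t^\varepsilon=x\big].$$
Write $\|b_t\|$ for the $L^2(\nu_t)$ norm. The variables $X_t$ have uniformly bounded densities supported in a fixed ball, and translations are continuous in $L^2_{\rm loc}$. Hence
$$\limsup_{\varepsilon\to0}\int_{I_\varepsilon}\|b_t\|^2dt\le4\gamma a. \tag{11}$$

The law $\mu_t^\varepsilon$ is a mixture of spatial translates of the laws $\mathbf Q_s$, and it converges weakly to $\mathbf Q_t$. The functional $H_v$ is convex and invariant under spatial translations, and $U$ is locally Lipschitz. Therefore
$$\int_{I_\varepsilon}H_v(\mu_t^\varepsilon)\,dt\le\int_0^\tau H_v(\mathbf Q_t)\,dt,\qquad \sup_tH(\mu_t^\varepsilon|\mu)\le\mathcal E+O(\varepsilon),\qquad\liminf_{\varepsilon\to0}H_x(\mu_t^\varepsilon)\ge H_x(\mathbf Q_t). \tag{12}$$

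Define $F(t)=E_\sigma(\nu_t)/\sigma$. Below, $T,\xi,W,\Delta$ refer to the proximal step from $\nu_t$, and $H_x,H_v$ are evaluated at $\mu_t^\varepsilon$.

**Proposition 9.** *The function $F$ is semiconcave on $I_\varepsilon$. For almost every $t$,*
$$|F'|\le W\sqrt{2H_v},\qquad F''+\gamma F'\le3H_v-\frac\Delta2+W\|b\|. \tag{13}$$

*Proof.* In this proof, constants may depend on $\mathbf Q$, $\varepsilon$ and $\sigma$.

Apply (9) in the variables $(t,x)$ to $\nu$, to $R\nu+j_i$ and to $R^2\nu+M_{ik}$. These functions lie between $0$ and $C\nu$. So all first derivatives of $\nu,j,M$ are bounded by $C\sqrt\nu$.

On $\{\nu>0\}$ put $A=\partial_tm+(m\cdot\nabla)m$. Since $|m|\le R$, we obtain $|A|\le C/\sqrt\nu$ and $|\operatorname{div}(\nu\Sigma)|\le C\sqrt\nu$. The supports are bounded, so $\|A_t\|_{L^2(\nu_t)}\le C$ and Lemma 7 applies. Also $\Sigma_t>0$ almost everywhere, by (3) and (12).

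The superposition principle [AGS, Theorem 8.2.1] gives a random Lipschitz curve $Y$ such that $Y_t$ has law $\nu_t$ and $\dot Y_t=m_t(Y_t)$. The Lipschitz function $f(t)=\nu_t(Y_t)$ is almost surely positive for almost every $t$, and
$$\mathbb E\int|f'|/f\,dt\le C\iint\sqrt\nu\,dx\,dt<\infty.$$
Thus, almost surely, the variation of $\log(f+\delta)$ is bounded uniformly in $\delta>0$, and so $f$ never vanishes. It follows that $\ddot Y_t=A_t(Y_t)$. In particular, $t\mapsto\dot Y_t$ is Lipschitz with values in $L^2$, with derivative $A_t(Y_t)$ for almost every $t$.

Use the minimizer at time $t$ as a competitor at time $t+h$, with the coupling $(Y_{t+h},T(Y_t))$. This gives
$$F(t+h)-F(t)\le\mathbb E\big[\xi(Y_t)\cdot(Y_{t+h}-Y_t)\big]+\tfrac12\mathbb E|Y_{t+h}-Y_t|^2.$$
By (7) and (12), $W$ is bounded uniformly in $t$. So the right side is at most $h\int\xi\cdot m\,d\nu_t+Ch^2$, and $F$ is semiconcave. Expanding to second order gives, for almost every $t$,
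$$F'=\int\xi\cdot m\,d\nu_t,\qquad F''\le\int\big(|m|^2+\xi\cdot A\big)\,d\nu_t.$$
By (10),
$$\nu A=-\operatorname{div}(\nu\Sigma)-\nu\nabla U-\gamma\nu m+\nu b.$$
Proposition 8 and (3) now give (13). ∎

By semiconcavity, the singular part of the distributional second derivative of $F$ is nonpositive. We may therefore integrate (13) against nonnegative weights.

## 5. Proof of Theorem 1

### A path-space inequality

We claim that, with $\kappa=c_0\Lambda(\tau)$ and $c_0>0$ universal, every path law satisfies
$$H(\mathbf Q_0|\mu)+H(\mathbf Q_\tau|\mu)\le\Big(1+\frac1{1+\kappa}\Big)H(\mathbf Q|\mathbf P). \tag{14}$$
By (5), we may assume that $\mathbf Q$ is bounded.

Take $\sigma=\max\{\rho,\sigma_0\}$ and $\varepsilon<\tau/8$. Choose a smooth $\psi$ with values in $[0,1]$, supported in $[\tau/8,7\tau/8]$, equal to $1$ on $[\tau/4,3\tau/4]$, and with $|\psi'|\le9/\tau$. Put $y=\|b\|+(\gamma+18/\tau)\sqrt{2H_v}$. By (13), almost everywhere,
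$$(\psi^2F')'=\psi^2(F''+\gamma F')+\psi(2\psi'-\gamma\psi)F'\le3H_v-\tfrac12\psi^2\Delta+\psi Wy.$$
By (7), $\psi Wy\le\psi^2\Delta/4+2y^2/\sigma$ and $\Delta\ge\rho H_x/(2\sigma)$. Integration gives
$$\frac{\rho}{8\sigma}\int\psi^2H_x\,dt\le\int_{I_\varepsilon}\Big(3H_v+\frac{2y^2}\sigma\Big)dt.$$
Let $\varepsilon\to0$, using (11), (12) and Fatou's lemma, and add the velocity entropy to both sides. With the first part of Lemma 4, we obtain for universal constants $C,C'$
$$\rho\int_{\tau/4}^{3\tau/4}H(\mathbf Q_t|\mu)\,dt\le C(\sigma+\gamma^2+\tau^{-2})\int_0^\tau H_v(\mathbf Q_t)\,dt+C\gamma a\le C'\,\frac{\sigma+\gamma^2+\tau^{-2}}{\gamma}\,(a+\hat a).$$
The second part of Lemma 4 now gives $\kappa(\mathcal E-a-\hat a)\le a+\hat a$. This is equivalent to (14).

### Parts (a) and (b)

The path law of (1) started from $\mu_0$ satisfies $H(\mathbf Q|\mathbf P)=H(\mu_0|\mu)$. So (14) gives
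$$\alpha(\tau)\le\frac1{1+\kappa}.$$

Next let $r=1+1/(1+\kappa)$. Let $f,g$ be bounded above and below by positive constants, and take $\mathbf Q\propto f(Z_0)g(Z_\tau)\,\mathbf P$. The variational formula for entropy and (14) give
$$\log\mathbb E_{\mathbf P}[f(Z_0)g(Z_\tau)]=\int\log f\,d\mathbf Q_0+\int\log g\,d\mathbf Q_\tau-H(\mathbf Q|\mathbf P)\le\log\|f\|_r+\log\|g\|_r.$$
Thus $\|P_\tau\|_{r\to r'}\le1$, where the conjugate exponent is $r'=(1+\kappa)r$.

Interpolate with the contractions on $L^\infty$ and $L^1$. We get $\|P_\tau\|_{p\to q}\le1$, with $q=(1+\kappa)p$ if $p\ge r$, and with $q'=p'/(1+\kappa)$ if $1<p\le r$. In both cases
$$q-1\ge(1+\kappa)(p-1).$$

It remains to iterate. Put $S=\rho+K+L^2+\gamma^2$ and $t_*=S/(\rho\gamma)$, so that $t_*^{-2}\le S$.

* If $t\le2t_*$, then $\Lambda(t)\le2$, so $1+c_0\Lambda(t)\ge e^{c\Lambda(t)}$.
* If $t>2t_*$, write $t=k\tau$ with $k\in\mathbb N$ and $\tau\in[t_*,2t_*]$. Then $k\Lambda(\tau)\ge\rho\gamma t/(2S)\ge\Lambda(t)/2$.

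The semigroup property proves (a) and the norm bound in (b).

For the Rényi bound, let $g_0=d\mu_0/d\mu$ and $p-1=e^{-c\Lambda(t)}(q-1)$. Then
$$\tfrac{q-1}qR_q(\mu_t|\mu)=\log\|P_tg_0\|_q\le\log\|g_0\|_p=\tfrac{p-1}pR_p(\mu_0|\mu)\le(p-1)R_q(\mu_0|\mu).$$

### Part (c)

Let $\sigma>\sigma_0$ and $\bar\sigma=\rho+\sigma$. By (7), $W^2/2\le F\le H_x/\bar\sigma$. By (13), $|F'|\le2\sqrt{FH_v}$. Young's inequality gives
$$-\frac{H_v}\gamma\le F'+\gamma F\le\Big(\frac1\gamma+\frac\gamma{\bar\sigma}\Big)(H_x+H_v).$$
Integrate (13) over $I_\varepsilon$, use $\Delta\ge\rho H_x/\bar\sigma$, and let $\varepsilon\to0$. For bounded $\mathbf Q$ we obtain
$$\frac{\rho}{2\bar\sigma}\int_0^\tau H(\mathbf Q_t|\mu)\,dt\le\frac72\int_0^\tau H_v(\mathbf Q_t)\,dt+\sqrt{\frac{8\gamma\tau a\mathcal E}{\bar\sigma}}+\Big(\frac2\gamma+\frac\gamma{\bar\sigma}\Big)\mathcal E.$$

Apply this and Lemma 4 to the approximations (5) of the path law started from $\mu_0$. Along them, $\mathcal E\to H(\mu_0|\mu)$, $a\to0$ and $\hat a\le\mathcal E$. The right side is therefore at most $(4/\gamma+\gamma/\bar\sigma)H(\mu_0|\mu)$ in the limit. Letting $\tau\to\infty$ and $\sigma\downarrow\sigma_0$ gives
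$$\int_0^\infty H(\mu_t|\mu)\,dt\le\lambda^{-1}H(\mu_0|\mu).$$

Put $\mathcal I(t)=\int_t^\infty H(\mu_s|\mu)\,ds$. Restarting at time $t$ shows that $\mathcal I'\le-\lambda\mathcal I$. Since the entropy is nonincreasing, for $t\ge1/\lambda$ we have
$$H(\mu_t|\mu)\le\lambda\,\mathcal I(t-1/\lambda)\le e^{1-\lambda t}H(\mu_0|\mu).$$
For $t<1/\lambda$ the bound is trivial. ∎

## 6. Proof of Theorem 2

In this section potentials are specified up to an additive constant, and the notation is independent of Sections 2–5.

**Lemma 10.** *Let $U\ge0$ have a Lipschitz gradient. Suppose that $x:\mathbb R\to\mathbb R^d$ solves*
$$x''+\gamma x'+\nabla U(x)=0, \tag{15}$$
*and that $U(x(s))+\frac12|x'(s)|^2=e_0e^{-2\epsilon s}$ with $e_0,\epsilon>0$. Then $\alpha(t)\ge e^{-2\epsilon t}$ for all $t$.*

*Proof.* Let $z=(x,x')$, and start (1) from $\mathcal N(z(-k),I)$. By Gronwall's lemma, $\mathbb E|Z_t-z(t-k)|^2$ is bounded uniformly in $k$ for each fixed $t$.

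The energy $\mathcal H=U+|v|^2/2$ is nonnegative and has a Lipschitz gradient, so $\sqrt{\mathcal H}$ is Lipschitz. Hence, as $k\to\infty$,
$$\mathbb E\mathcal H(Z_t)=(1+o(1))\,e_0e^{2\epsilon(k-t)}.$$
Up to a constant, $H(\mu_t|\mu)$ is $\mathbb E\mathcal H(Z_t)$ minus the differential entropy of $Z_t$. That differential entropy is bounded above uniformly in $k$, because the covariance is bounded. At $t=0$ it does not depend on $k$. Let $k\to\infty$. ∎

We now construct a potential with a slowly descending spiral trajectory. We twist a quadratic potential in a thin tube around the spiral, so that the force turns the particle instead of pulling it down. This is a continuous-time analogue of the lack of acceleration under a Polyak–Łojasiewicz condition, proved for first-order algorithms in [YFL].

**Proposition 11.** *There is a universal constant $C_1$ with the following property. For all $R\ge2$ and $0<\gamma\le1/5$, there is a potential with $\|\nabla^2U\|\le C_1$ that satisfies LSI($1/(C_1R)$) and the hypotheses of Lemma 10 with $\epsilon\le5\gamma/R$.*

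*Proof.* All norms of derivatives are operator norms, and all constants $C$ are universal.

*Step 1: the spiral.* Fix an integer $N\ge6R/\gamma$, and work in $\mathbb R^d=\mathbb R\times\mathbb C^N$. Put
$$\theta_j=1+j/N,\qquad\Omega=\operatorname{diag}(0,i\theta_1,\dots,i\theta_N),\qquad x_0=\big(\sqrt{R^2-1},\,N^{-1/2},\dots,N^{-1/2}\big).$$
For $0\le\epsilon\le5\gamma/R$, define
$$M=\Omega-\epsilon I,\qquad S_s=e^{sM},\qquad x(s)=S_sx_0,\qquad v_0=Mx_0,\qquad f=-(M+\gamma I)v_0.$$
The map $S_s$ is $e^{-\epsilon s}$ times an isometry. We have
$$|x_0|=R,\qquad\|M\|\le3,\qquad1\le|v_0|^2\le5,\qquad1\le|f|\le5.$$
The quantity $1+R|f|/|v_0|^2$ therefore lies in $[R/5,6R]$. By the intermediate value theorem, we can choose $\epsilon\in[\gamma/(6R),5\gamma/R]$ such that
$$\gamma=\epsilon\big(1+R|f|/|v_0|^2\big).$$
In particular, $\epsilon N\ge1$.

Let $\varrho=|f|/R\in[1/R,5/R]$. The vectors $f$ and $\varrho x_0$ have equal length, and
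$$f\cdot v_0=(\epsilon-\gamma)|v_0|^2=-\epsilon R|f|=\varrho x_0\cdot v_0.$$
So a planar rotation within $v_0^\perp$ takes one to the other. That is, there is a skew-symmetric matrix $A$ with
$$Av_0=0,\qquad\|A\|\le\pi,\qquad e^{-A}\varrho x_0=f.$$

*Step 2: the spiral does not return.* We claim that
$$|x(s)-x_0|\ge\frac{\min\{s,\pi\}}{2\pi}\qquad(s\ge0). \tag{16}$$
Let $k(s)=N^{-1}\sum_je^{i\theta_js}$. Looking at the $\mathbb C^N$ component gives $|x(s)-x_0|^2\ge1-|k(s)|^2$.

For $s\le\pi$,
$$1-|k(s)|^2=\frac1{N^2}\sum_{j,l}\Big(1-\cos\frac{(j-l)s}N\Big)\ge\frac{2s^2}{\pi^2}\cdot\frac{N^2-1}{6N^2}\ge\frac{s^2}{4\pi^2}.$$
For $\pi\le s\le N$, summing the geometric series gives $|k(s)|\le(N\sin\frac\pi{2N})^{-1}\le1/\sqrt2$. For $s\ge N$, the first coordinates differ by at least $\sqrt3\,(1-e^{-1})>\frac12$. This proves (16).

*Step 3: the tube.* Let $\delta=1/200$ and $D=\{n\perp v_0:|n|<\delta\}$. Define $\Psi(s,n)=S_s(x_0+n)$ on $\mathbb R\times D$.

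The map $\Psi$ is injective. By the group property, it suffices to consider an equality $S_s(x_0+n)=x_0+n'$ with $s\ge0$. Then $|x(s)-x_0|<2\delta$, so $s<1/15$ by (16). Moreover,
$$0=(n'-n)\cdot v_0=\int_0^sS_r(v_0+Mn)\cdot v_0\,dr.$$
Since $\|S_r-I\|\le3r$, the integrand is at least $\frac45|v_0|^2-3\delta|v_0|>0$. Hence $s=0$ and $n=n'$.

The Jacobian of $\Psi$ is
$$e^{-d\epsilon s}\,(v_0+Mn)\cdot v_0/|v_0|. \tag{17}$$
The factor after the exponential is within $3\delta$ of $|v_0|\ge1$. So $\Psi$ is a diffeomorphism onto an open tube. On $\{0\}\times D$, the norms of $D\Psi$, $(D\Psi)^{-1}$ and $D^2\Psi$ are at most $C$.

*Step 4: the twist.* Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[\delta/2,\infty)$. The map $\Theta(n)=e^{\chi(|n|)A}n$ rotates each sphere centered at $0$ in $D$. So it is a volume-preserving diffeomorphism of $D$. The first two derivatives of $\Theta$ and $\Theta^{-1}$ are bounded by $C$.

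Define $\Phi(\Psi(s,n))=\Psi(s,\Theta(n))$ on the tube, and $\Phi=\mathrm{id}$ elsewhere. The set $\Psi(\mathbb R\times\{|n|\le\delta/2\})$ is closed in $\mathbb R^d\setminus\{0\}$. Thus $\Phi$ is a diffeomorphism of $\mathbb R^d\setminus\{0\}$. It commutes with every $S_s$, and
$$\Phi(x_0)=x_0,\qquad D\Phi(x_0)=e^A.$$
The bounds at $s=0$, the commutation with $S_s$, and (17) give, on $\mathbb R^d\setminus\{0\}$,
$$\|D\Phi\|+\|D\Phi^{-1}\|\le C,\qquad|\Phi|\,\|D^2\Phi\|\le CR,\qquad\tfrac12\le|\det D\Phi|\le2.$$
In particular, $\Phi$ and $\Phi^{-1}$ are $C$-Lipschitz on $\mathbb R^d$.

*Step 5: the potential.* Let $U=\frac\varrho2|\Phi|^2$. Away from $0$ we have $\|\nabla^2U\|\le C\varrho R\le5C$, and $\nabla U\to0$ at the origin. So $U\in C^{1,1}$, with a universal Hessian bound.

The image of the Gibbs measure under $\Phi$ has density proportional to $e^{-\varrho|y|^2/2}|\det D\Phi^{-1}(y)|$. By the Holley–Stroock lemma [BGL, §5.1], it satisfies LSI($\varrho/4$). Since $\Phi^{-1}$ is $C$-Lipschitz, the Gibbs measure satisfies LSI($\varrho/(4C^2)$).

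Finally, $\nabla U(x_0)=\varrho e^{-A}x_0=f$. The identity $U(S_sx)=e^{-2\epsilon s}U(x)$ implies $\nabla U(S_sx)=S_s\nabla U(x)$. Hence
$$\nabla U(x(s))=S_sf=-x''(s)-\gamma x'(s).$$
So $x$ solves (15), and its energy is proportional to $e^{-2\epsilon s}$. ∎

**Proof of Theorem 2(a).** Put $S=\rho+K+\gamma^2$. We first find a potential with
$$\alpha(t)\ge e^{-C\rho\gamma t/S}\qquad\text{for all }t. \tag{18}$$
Replacing $U(x)$ by $U(\ell x)$, and multiplying the friction by $\ell$, multiplies rates by $\ell$. It multiplies the Hessian bound and the LSI constant by $\ell^2$. Let $\ell=\sqrt{K/C_1}$ and $R=K/(C_1^2\rho)$.

Suppose that $R\ge2$ and $\gamma\le\ell/5$. Apply Proposition 11 with friction $\gamma/\ell$, and rescale. The resulting potential satisfies $\|\nabla^2U\|\le K$, LSI($\rho$) and $\alpha(t)\ge e^{-10\gamma t/R}$. In this case $S\le CK$, so (18) holds.

Otherwise $K\le C(\rho+\gamma^2)$. Take $U=\rho|x|^2/2$ on $\mathbb C$ and $x(s)=e^{zs}$, where $z$ is a root of $z^2+\gamma z+\rho$ with largest real part. Lemma 10 applies with
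$$2\epsilon\le\min\{\gamma,4\rho/\gamma\}\le\frac{5\rho\gamma}{\rho+\gamma^2},$$
and (18) holds again.

For $t^{-2}\le S$, (18) is the required bound. For short times we use Gaussian shifts, as in [LL2]. Add one independent coordinate with potential $\rho x^2/2$. This preserves the hypotheses and (18).

Start from $\mu$ shifted by $1$ in the new position coordinate. Then $\mu_t$ is $\mu$ shifted by $(x(t),x'(t))$, where $x$ solves (15), and $H(\mu_t|\mu)=\frac12(\rho x^2+x'^2)$. We have $|x|\le1$ and $|x'(t)|\le\rho t$. The entropy lost by time $t$ is $\gamma\int_0^tx'^2$, so
$$\alpha(t)\ge1-\tfrac23\rho\gamma t^3.$$
If $t^{-2}\ge S$, then $\rho\gamma t^3\le\min\{1,2\Lambda(t)\}$. Thus $\alpha(t)\ge e^{-4\Lambda(t)}$. ∎

**Proof of Theorem 2(b).** The upper bound is Theorem 1(c) with $\gamma=2\sqrt{\rho+\sigma_0}$. Part (a) gives $\sup_Ut_{1/2}\ge c\sqrt{\rho+K}/\rho$ for every $\gamma$.

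By scaling, it remains to find, for each large $L$, a potential with $K=0$, a universal LSI constant, and $t_{1/2}\ge cL$ for all $\gamma$. Take
$$U(x)=\frac{x^2}2+(\log L-L|x|)_+\qquad\text{on }\mathbb R.$$
By the Bobkov–Götze criterion [BG], the inverse LSI constant of a symmetric density on $\mathbb R$ is comparable to
$$\sup_{x>0}\ \pi([x,\infty))\,\log\frac1{\pi([x,\infty))}\int_0^x\frac{dy}{\pi(y)}.$$
The perturbation is supported in $[-1,1]$. So the normalizing constant and the tails are within universal factors of the Gaussian ones. Also $\int_0^xe^{U}\le\int_0^xe^{y^2/2}dy+e^{1/2}$. The supremum is therefore bounded by a universal constant.

Let $\phi(x)=\max\{-1,\min\{Lx,1\}\}$. The density of $\pi$ is at most $C/L$ on $[-1/L,1/L]$. For the stationary process,
$$\mathbb E|\phi(X_t)-\phi(X_0)|\le t\int|\phi'|\,d\pi\le Ct/L.$$
Take $\mu_0=2\cdot\mathbf 1_{\{x>0\}}\mu$, which has entropy $\log2$. Then $\int\phi\,d\mu_t\ge1-C(1+t)/L$, whereas $\int\phi\,d\mu=0$. For large $L$ and $t\le cL$, Pinsker's inequality gives
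$$H(\mu_t|\mu)\ge\tfrac12(0.9)^2>\tfrac12\log2.$$
Hence $t_{1/2}\ge cL$. ∎

## 7. Proof of Theorem 3

The implication $1\Rightarrow3$ is Theorem 1(b).

**$3\Rightarrow2$.** Let $g_t=d\mu_t/d\mu$. By hypercontractivity and Hölder's inequality,
$$\mathbb E_{\mathbf P}\big[g_0(Z_0)^{1/p}g_t(Z_t)^{1/q'}\big]\le1.$$
Jensen's inequality under the law $g_0(Z_0)\mathbf P$ gives $H(\mu_t|\mu)/q'\le H(\mu_0|\mu)/p'$. So $\alpha(t)\le q'/p'<1$.

**$2\Rightarrow1$.** Suppose $\alpha_0:=\alpha(t_0)<1$. Constants in this proof may depend on $t_0,\alpha_0,K,L$.

Let $\mu_0=\nu\otimes\mathcal N(0,I)$, where $\nu$ is a $C_c^\infty$ density, and put $J^2=\int|\nabla\log(\nu/\pi)|^2d\nu$. The density $d\mu_t/d\mu$ is bounded uniformly in $t$, so $\mathbb E|V_t|^2$ is bounded. The position marginal $\nu_t$ therefore has a finite second moment. By the continuity equation [AGS, Theorem 8.3.1] and (3),
$$W_2(\nu,\nu_t)\le w(t):=\int_0^t\sqrt{2H_v(\mu_s)}\,ds.$$

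Identity (6) and Lemma 7 did not use the LSI. Apply them with $\eta=\nu_t$ and $\Sigma=I$. Together with (A) and $\log\det G\le\operatorname{tr}(G-I)$, they give the HWI-type bound
$$H(\nu)-H(\nu_t)\le(J+2L)\,w(t)+\frac K2w(t)^2. \tag{19}$$
Since the total entropy is nonincreasing, $H_v(\mu_t)\le H(\nu)-H(\nu_t)$. Hence
$$w'\le J+2L+(1+\sqrt K)\,w,$$
and Gronwall's lemma gives $w(t_0)\le C(J+2L)$. Using (19) again,
$$(1-\alpha_0)H(\nu)\le H(\nu)-H(\nu_{t_0})\le C(J+2L)^2.$$
Take $\nu\propto f^2\pi$, with $f=\psi e^{U/2}$ and $\psi\in C_c^\infty$. Such functions $f$ are dense in $H^1(\pi)$. We obtain the defective LSI
$$\operatorname{Ent}_\pi(f^2)\le C\int|\nabla f|^2d\pi+C\int f^2d\pi.$$

Now let $f=f(x)$ be smooth and bounded, with bounded gradient and mean zero. Apply the entropy contraction to the density $1+\varepsilon f$ and let $\varepsilon\to0$. This gives $\|P_{t_0}f\|_2\le\sqrt{\alpha_0}\,\|f\|_2$. Since $P_tf(Z_t)=\mathbb E_{\mathbf P}[f(X_0)\,|\,Z_t]$, we also have
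$$\|P_{t_0}f-f\|_2\le\|f(X_0)-f(X_{t_0})\|_{L^2(\mathbf P)}\le t_0\|\nabla f\|_2.$$
So $(1-\sqrt{\alpha_0})\|f\|_2\le t_0\|\nabla f\|_2$, which is a Poincaré inequality. A defective LSI and a Poincaré inequality together imply an LSI, by Rothaus's lemma [BGL, Proposition 5.1.3]. ∎
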